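# A Hele-Shaw semigroup for continuous symmetrization, and the complex Brascamp–Lieb–Luttinger inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every 1 ≤ k ≤ n we construct a continuous (k,n)-Steiner symmetrization that is a semigroup and commutes with rotations. It is given by a single obstacle problem. Its orbits have finite length, with a dimension-free bound, and the classical functionals of symmetrization theory are monotone along them. So is every Rogers–Brascamp–Lieb–Luttinger functional, even when the coefficients are complex. In particular, the Brascamp–Lieb–Luttinger inequality holds over ℂ.

## 1. Introduction

Write x = (x′,y) ∈ ℝⁿ⁻ᵏ × ℝᵏ. Let B_r ⊂ ℝᵏ and 𝔹_r ⊂ ℝⁿ be the open balls of radius r about 0, empty if r ≤ 0. Put Z_R = ℝⁿ⁻ᵏ × B_R and δ_t(x′,y) = (x′,e⁻ᵗy).

A *rearrangement* T is an inclusion-preserving, measure-preserving map on sets of finite measure. It acts on nonnegative functions whose positive level sets have finite measure by {Tf > α} = T{f > α}. All functions rearranged below are of this kind. The (k,n)-Steiner symmetrization E ↦ E\* replaces each slice E_{x′} ⊂ ℝᵏ by the ball B_r of the same measure.

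### Previous results

Pólya and Szegő [PS, Note B] asked for a continuous path from E to E\* along which the basic geometric and physical quantities are monotone.

For k = 1 there are two solutions. One is Solynin's [S]. The other is the semigroup of Rogers [R], Brascamp–Lieb–Luttinger [BLL] and Brock [B].

For k ≥ 2, Solynin [S, §§9–11] concatenates infinitely many one-dimensional symmetrizations. He obtains smoothing rearrangements, left continuous in the Hausdorff metric, with monotone convolution and Dirichlet integrals and with comparison theorems for PDE. Bucur–Henrot [BH], Christ [C] and Dolbeault–Esteban–Figalli–Frank–Loss [DEFFL] concatenate the other one-dimensional flow. This also makes the functionals (1) below monotone when their coefficients are real. Bianchi, Gardner, Gronchi and Kiderlen [BGGK1, BGGK2] prove the Pólya–Szegő inequality for all smoothing rearrangements and study approximation by polarizations.

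As Christ notes, these higher-dimensional paths are not canonical. Concatenation has two concrete defects.

* A set that is symmetric in the first chosen direction keeps its shape during the first stage. So the path is neither a semigroup nor strictly monotone.
* A planar annulus is carried through its Steiner symmetral, which is not invariant under a quarter turn. So the path does not commute with rotations, and it can decrease |E ∩ iE|.

### New results

Our flow contracts each slice by the factor e⁻ᵗ, keeping its mass, and then spreads the excess density by partial balayage. The definition is (5) below. For k = 1 it is Brock's flow.

Let 𝔽 be ℝ or ℂ. If 𝔽 = ℂ, assume that n and k are even, and identify ℝⁿ⁻ᵏ and ℝᵏ with complex coordinate spaces. Let A = (a_{ji}) ∈ 𝔽^{N×m} have rank m and no zero row. Put L_jx = Σ_i a_{ji}x_i and

$$\Lambda(f_1,\dots,f_N)=\int_{(\mathbb R^n)^m}\prod_{j=1}^N f_j(L_jx)\,dx. \tag{1}$$

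**Theorem 1.** *For 1 ≤ k ≤ n there are rearrangements T_t, 0 ≤ t ≤ ∞, with T₀f = f and T_∞f = f\*, that have the following properties.*

**(a) Semigroup and symmetry.** T_sT_t = T_{s+t}, T_tf\* = f\*, and T_t(E+b) = T_tE + δ_tb. Each T_t commutes with the maps (x′,y) ↦ (x′,cOy), where c > 0 and O ∈ O(k). For f ∈ Lᵖ, 1 ≤ p < ∞, the orbit t ↦ T_tf is continuous from [0,∞] to Lᵖ.

**(b) Monotonicity.** For every real or complex A as above, Λ(T_tf₁,…,T_tf_N) is nondecreasing in t ∈ [0,∞].

**(c) Finite length.** If f ∈ BV(ℝⁿ) has compact support in Z_R, then

$$\|T_sf-T_tf\|_1\le 16R\,|e^{-s}-e^{-t}|\;|D_yf|(\mathbb R^n)\qquad(0\le s,t\le\infty).$$

**(d) Strictness.** Let f be bounded with compact support, and put M(f) = ∫|y|²f. Then

$$M(T_tf)-M(f^*)\le e^{-2t}\big(M(f)-M(f^*)\big).$$

Let w ∈ L¹_loc(ℝⁿ) be radial and strictly decreasing to 0. Then ∬T_tf(x)w(x−z)T_tf(z) dx dz is strictly larger at time t than at time s < t, unless T_sf is a translate of f\*.

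Translated balls show that the exponential rates in (c) and (d) are optimal.

Comparing t = 0 with t = ∞ in (b), for k = n, gives a static inequality.

**Corollary.** *For complex coefficients and Schwarz symmetrization on ℂᵈ,*

$$\int_{(\mathbb C^d)^m}\prod_j f_j\Big(\sum_i a_{ji}z_i\Big)dz\le\int_{(\mathbb C^d)^m}\prod_j f_j^*\Big(\sum_i a_{ji}z_i\Big)dz .$$

To my knowledge this is new already for ∫f₁(z)f₂(w)f₃(z+w)f₄(z+iw). The theorem of [R, BLL] requires real coefficients; see [CO, CM] on this hypothesis. Its proof by Steiner symmetrization fails over ℂ, as the annulus shows. Saroglou and Wannerer [SW] found a similar failure for complex random simplices.

The flow also has the classical properties. A *Young function* is a convex Ψ: [0,∞) → [0,∞) with Ψ(0) = 0.

**Theorem 2.** *T_t has pointwise versions that preserve the classes of bounded open sets G and of compact sets K. They are continuous under increasing unions and decreasing intersections, respectively. Moreover:*

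**(a)** T_tG₁ + T_tG₂ ⊂ T_t(G₁+G₂). In particular T_t is smoothing: $T_tK+\overline{\mathbb B}_r\subset T_t(K+\overline{\mathbb B}_r)$.

**(b)** For nonempty K ⊂ Z_R, the Hausdorff distance satisfies

$$d_H(T_tK,T_{t+h}K)\le R\big(h+\sqrt{e^{kh}-1}\big),\qquad d_H(T_tK,K^*)\le 3Re^{-t}.$$

For nonempty G, the map t ↦ ∂T_tG is left continuous on (0,∞].

**(c)** The following are nonincreasing in t, for every Young function Ψ:

* the modulus of continuity of T_tf, for f ∈ C_c;
* ∫Ψ(|∇_Y T_tf|), for f ∈ W^{1,p}, 1 ≤ p < ∞, where ∇_Y is the gradient along an O(k)-invariant subspace Y ⊂ ℝⁿ;
* |DT_tf|(ℝⁿ) for f ∈ BV, and hence the perimeter;
* ∬Ψ(|T_tf(x) − T_tg(z)|)w(x−z) dx dz, for w = w\*.

**(d)** Let P_τ^G be the Dirichlet heat semigroup of G, and let f,g ∈ L². Then ∫T_tg · P_τ^{T_tG}T_tf is nondecreasing in t. If c ≥ 0 and v_t ∈ H₀¹(T_tG) solves −Δv_t + cv_t = T_tf, then ∫v_tT_tg and ∫Ψ(v_t) are nondecreasing.

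**(e)** Principal frequency and condenser capacity are nonincreasing, and torsional rigidity is nondecreasing. For n = 2, the transfinite diameter of T_tK is nonincreasing, and the inner radius of T_tG at δ_ta is nondecreasing for each a ∈ G.

Theorem 2 gives the counterparts of [S, Theorems 9.1, 9.2, 10.1–10.6] and a linear comparison theorem. For compact sets it improves left continuity to two-sided Hölder continuity. I do not claim analogues of Solynin's results on approximation by polarizations, on semilinear comparison and its equality cases, or on continuity in Sobolev norms.

### Sources of the method

For k = n the evolution itself is a known Hele-Shaw flow, namely congested motion in a quadratic potential [MRS, AKY]. The main new point is its monotonicity, Theorem 1(b). The proof is in the spirit of heat-flow monotonicity [CLL, BCCT]; see also [ILS] for Minkowski sums and nonlinear diffusion. It uses the fact that the reciprocal of a determinant is the Laplace transform of a positive measure, as in Scott–Sokal [SS].

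## 2. Construction of the flow

### Partial balayage

Let 𝒫 be the class of bounded, nonnegative, compactly supported measurable functions on ℝᵏ. Let 𝒲 be the class of nonnegative compactly supported functions that lie in W^{2,q}(ℝᵏ) for all q < ∞. Functions in 𝒲 are C¹.

We use the standard solvability of the obstacle problem ([KS, Ch. IV], [GS]): for each μ ∈ 𝒫 there is u_μ ∈ 𝒲 with

$$\operatorname{Bal}\mu:=\mu+\Delta u_\mu\le1\ \text{ a.e.},\qquad \operatorname{Bal}\mu=1\ \text{ a.e. on }\{u_\mu>0\}. \tag{2}$$

Since Δu_μ = 0 a.e. on {u_μ = 0}, we have Bal μ = μ there. Also ∫Bal μ = ∫μ. The following facts are well known.

**Lemma 3.**

1. If μ ≤ ν, then u_μ ≤ u_ν and Bal μ ≤ Bal ν. In particular u_μ is unique.
2. ‖Bal μ − Bal ν‖₁ ≤ ‖μ−ν‖₁. If μ_i → μ in L¹ and all μ_i lie below one element of 𝒫, then u_{μ_i} → u_μ uniformly.
3. Suppose v ∈ 𝒲, ν = μ + Δv ∈ 𝒫, and Bal ν = 1 a.e. on {v > 0}. Then u_μ = v + u_ν and Bal μ = Bal ν.

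*Proof.* (1) On the bounded open set {u_μ > u_ν} we have Δ(u_μ−u_ν) ≥ ν−μ ≥ 0. By the maximum principle this set is empty. On {u_ν > 0} we have Bal ν = 1 ≥ Bal μ. Elsewhere Bal μ = μ ≤ ν = Bal ν.

(2) Integrate (Bal μ − Bal ν)₊ ≤ Bal max(μ,ν) − Bal ν, and exchange μ and ν. For the second claim, the u_{μ_i} have a common compact support. Their Laplacians are uniformly bounded and converge in L¹, hence in every L^q with q < ∞. Elliptic estimates give uniform convergence.

(3) The function v + u_ν satisfies (2) for μ. ∎

For bounded measurable E ⊂ ℝᵏ and λ > 1, define the open set

$$E^\lambda=\{u_{\lambda 1_E}>0\},$$

and put E¹ = E. By (2), λ1_E ≤ 1 a.e. outside E^λ. Hence

$$E\subset E^\lambda\ \text{a.e.},\qquad \Delta u_{\lambda1_E}=1_{E^\lambda}-\lambda1_E,\qquad |E^\lambda|=\lambda|E|. \tag{3}$$

If E is open, then E ⊂ E^λ pointwise, because u_{λ1_E} is nonnegative and strictly superharmonic in E.

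By Lemma 3(3), u_{λκ1_E} = λu_{κ1_E} + u_{λ1_{E^κ}}. Therefore

$$(E^\kappa)^\lambda=E^{\kappa\lambda}. \tag{4}$$

By uniqueness, E ↦ E^λ commutes with all similarities, including translations. Solving the radial equation gives (B_r)^λ = B_{λ^{1/k}r}. By Lemma 3(1,2), if E_i ↑ E and 1 < λ_i ↑ λ, then E_i^{λ_i} ↑ E^λ pointwise.

### Definition of T_t

For bounded E ⊂ ℝᵏ and 0 < t < ∞, put

$$T_tE=e^{-t}E^{\,e^{kt}}=\{u_{\mu_t}>0\},\qquad \mu_t=e^{kt}1_{e^{-t}E}. \tag{5}$$

Thus 1_{T_tE} = Bal μ_t. Put T₀E = E and T_∞E = E\*.

For a bounded Borel set E ⊂ ℝⁿ, apply this to each slice. The result is measurable, since by Lemma 3(2) the function u_{λ1_{E_{x′}}}(y) is measurable in x′ and continuous in y. The map T_t preserves inclusion and measure. It therefore extends by increasing unions to sets of finite measure, and then to functions. Like every rearrangement, it is nonexpansive [BS, Theorem 3.1]: for all Young functions Ψ,

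$$\int\Psi(|T_tf-T_tg|)\le\int\Psi(|f-g|). \tag{6}$$

The next estimates use standard free-boundary arguments, namely reflection (compare [GS]) and Caffarelli's nondegeneracy argument.

**Lemma 4.** *Let E ⊂ B_R, E\* = B_r, 0 < t < ∞ and ρ = Re⁻ᵗ. Then T_tE ⊂ B_R and*

$$B_{r-2\rho}\subset T_tE\subset B_{r+2\rho}. \tag{7}$$

*Every point of T_tE lies within distance R(e^{kt}−1)^{1/2} of e⁻ᵗE.*

*Proof.* The first claim holds because T_tB_R = B_R.

Let u = u_{μ_t} and |z| ≥ |y| + 2ρ. The open half-space Π of points closer to y than to z contains B_ρ. Let ι be the reflection in ∂Π. On Π ∩ {u∘ι > u} we have Δ(u∘ι) = 1 ≥ Δu. By the maximum principle this set is empty, so u(z) ≤ u(y). Since {u > 0} is open and has measure |B_r|, (7) follows.

Now let λ = e^{kt} and u = u_{λ1_E}. This function vanishes outside B_{eᵗR}, and −Δu ≤ λ−1. Hence u ≤ (λ−1)e^{2t}R²/(2k).

Suppose u(y) > 0 and d = dist(y,E) > 0. The function u − |·−y|²/(2k) is harmonic in {u > 0} ∩ (y+B_d) and positive at y. So it is positive at some boundary point of that set, and such a point must lie on the sphere |·−y| = d. Thus d² ≤ (λ−1)e^{2t}R². Rescale by e⁻ᵗ. ∎

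**Proof of Theorem 1(a).** The algebraic statements follow from (4), the behaviour under similarities, and the formula for balls.

For bounded E ⊂ ℝᵏ, the sets E^λ are nested and have measure λ|E|. So t ↦ 1_{T_tE} is continuous in L¹ on [0,∞). It is continuous at ∞ by (7). Dominated convergence extends this to bounded sets in ℝⁿ. Approximation by simple functions and (6) extend it to Lᵖ. ∎

By the semigroup law, each monotonicity statement reduces to comparing time 0 with time t.

## 3. Proof of Theorem 1(b)

Write V = ℝᵏ = 𝔽ᵈ, with real inner product ⟨v,w⟩ = Re Σ_α v̄_αw_α. Gradients and divergences refer to this inner product. For bounded measurable E₁,…,E_N ⊂ V and λ ≥ 1, let

$$\Omega_\lambda=\{y\in V^m: L_jy\in E_j^\lambda\text{ for all }j\}.$$

This set is bounded because A has rank m. The key estimate is the following.

**Proposition 5.** *For λ > 1,*

$$m\Big(1-\frac1\lambda\Big)|\Omega_\lambda|\le\sum_{j=1}^N\big|\{y\in\Omega_\lambda: L_jy\notin E_j\}\big|.$$

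*Proof.* We build a compactly supported vector field on Vᵐ from the solutions of the N obstacle problems, and integrate its divergence.

**Step 1: polynomial identities.** Let a_j be the rows of A, and let † denote conjugate transpose. For s ∈ ℝᴺ and J ⊂ {1,…,N}, put S = diag(s) and s^J = ∏_{j∈J}s_j. A subscript J on a matrix selects the rows in J. Define

$$D(s)=\det(A^\dagger SA),\qquad W(s)=\operatorname{adj}(A^\dagger SA)\,A^\dagger S .$$

Thus W is an m×N matrix of polynomials with coefficients in 𝔽.

Put c_J = |det A_J|² for |J| = m. The Cauchy–Binet formula and Jacobi's formula for the derivative of a determinant give

$$D(s)=\sum_{|J|=m}c_Js^J,\qquad (AW)_{jj}=s_j\frac{\partial D}{\partial s_j}=\sum_{|J|=m,\ J\ni j}c_Js^J. \tag{8}$$

For ξ ∈ ℂᴺ, let [A ξ] be A with the column ξ appended. Expanding the bordered determinant, and using Cauchy–Binet again,

$$\xi^\dagger(DS-SAW)\xi=\det\big([A\ \xi]^\dagger S[A\ \xi]\big)=\sum_{|J|=m+1}\big|\det[A\ \xi]_J\big|^2s^J .$$

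Each det[A ξ]_J is a linear form in ξ. Hence

$$SAW=DS-\sum_{|J|=m+1}s^JQ^{(J)}, \tag{9}$$

where the Q^{(J)} are constant positive semidefinite Hermitian matrices over 𝔽.

**Step 2: an auxiliary function.** Fix ε > 0. Let χ: ℝ → [0,1] be smooth and nondecreasing, equal to 0 on (−∞,ε] and to 1 on [2ε,∞). For p ∈ ℝᴺ put

$$H(p)=\prod_j\chi(p_j),\qquad \Phi(p)=\pi^{-m}\int_{\mathbb C^m}\prod_j\chi\big(p_j-|a_jz|^2\big)\,dz .$$

The integral is over ℂᵐ even when 𝔽 = ℝ. Both functions are smooth and supported in [ε,∞)ᴺ, and all their derivatives grow at most polynomially.

Let ∂^J = ∏_{j∈J}∂/∂p_j. This operator differentiates each factor at most once, and χ,χ′ ≥ 0. So

$$\partial^J\Phi\ge0\quad\text{for every }J\subset\{1,\dots,N\}. \tag{10}$$

For s ∈ (0,∞)ᴺ, the Laplace transforms satisfy

$$\widehat\Phi(s)=\widehat H(s)\,\pi^{-m}\int_{\mathbb C^m}e^{-z^\dagger A^\dagger SAz}dz=\frac{\widehat H(s)}{D(s)} .$$

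By uniqueness of Laplace transforms,

$$D(\partial)\Phi=H. \tag{11}$$

Put θ_j = (AW)_{jj}(∂)Φ. From (8), (10) and (11),

$$0\le\theta_j\le H,\qquad \sum_j\theta_j=mH. \tag{12}$$

**Step 3: the vector field.** Put

$$u_j=u_{\lambda1_{E_j}},\qquad U(y)=\big(u_j(L_jy)\big)_{j=1}^N,\qquad \xi_j(y)=(\nabla u_j)(L_jy)\in V .$$

Define X = (X₁,…,X_m): Vᵐ → Vᵐ by

$$X_i=\sum_{l=1}^N\big(W_{il}(\partial)\Phi\big)(U)\;\xi_l .$$

This field is in W^{1,q} for all q < ∞ and has compact support in Ω_λ. Hence ∫div X = 0.

We compute the divergence from two facts. First, for constant b ∈ 𝔽ᵐ, the field (b_iξ_l)_{i=1}^m has divergence

$$\operatorname{Re}\Big(\sum_i a_{li}b_i\Big)\,(\Delta u_l)(L_ly).$$

In the complex case this holds because multiplication by √−1 is skew-symmetric, so its product with the Hessian of u_l has trace zero. Second, the derivative of U_j in the direction v ∈ Vᵐ is ⟨ξ_j,L_jv⟩. The product rule now gives

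$$\operatorname{div}X=\sum_j\theta_j(U)(\Delta u_j)(L_jy)+\sum_{j,l}\Big\langle\xi_j,\big((SAW)_{jl}(\partial)\Phi\big)(U)\,\xi_l\Big\rangle .$$

By (9) and (11), the second sum equals

$$\sum_j(\partial_jH)(U)|\xi_j|^2-\sum_{|J|=m+1}(\partial^J\Phi)(U)\sum_{j,l}\big\langle\xi_j,Q^{(J)}_{jl}\xi_l\big\rangle .$$

The subtracted term is nonnegative, by (10) and the positivity of Q^{(J)} applied to each of the d coordinates. Therefore

$$0\le\int\sum_j\theta_j(U)(\Delta u_j)(L_jy)\,dy+\int\sum_j(\partial_jH)(U)|\xi_j|^2dy. \tag{13}$$

**Step 4: the limit ε → 0.** The set Ω_λ is bounded and L_j is surjective. So, with C independent of ε,

$$0\le\int(\partial_jH)(U)|\xi_j|^2\le C\int_V\chi'(u_j)|\nabla u_j|^2=-C\int_V\chi(u_j)\Delta u_j .$$

As ε → 0, the right side tends to −C∫_{\{u_j>0\}}Δu_j = −C∫_VΔu_j = 0.

On E_j^λ, (3) gives Δu_j = −(λ−1) + λ1_{V∖E_j}. By (12), the first integral in (13) is at most

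$$-m(\lambda-1)\int H(U)+\lambda\sum_j\int_{\{L_jy\notin E_j\}}H(U).$$

Finally, 0 ≤ H(U) ≤ 1_{Ω_λ}, and H(U) → 1_{Ω_λ} pointwise. Letting ε → 0 in (13) proves the proposition. ∎

**Proof of Theorem 1(b).** By the layer-cake formula and monotone convergence, it suffices to treat indicators of bounded sets. By Fubini's theorem we may fix the variables x′₁,…,x′_m, and so assume k = n. The functional Λ is L¹-continuous on indicators of subsets of a fixed ball, so by part (a) we may assume t < ∞. By (5), we must show

$$|\Omega_{\lambda_0}|\ge\lambda_0^m|\Omega_1|,\qquad\lambda_0=e^{kt}. \tag{14}$$

Suppose a_l = ca_j with l ≠ j and c ∈ 𝔽∖{0}. The two corresponding factors merge into the indicator of E_j ∩ c⁻¹E_l. Multiplication by c⁻¹ is a linear similarity, so

$$T_t(E_j\cap c^{-1}E_l)\subset T_tE_j\cap c^{-1}T_tE_l .$$

The inequality for the merged system therefore implies the original one. So we may assume that the rows of A are pairwise linearly independent.

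Let 1 ≤ κ < λκ ≤ λ₀, and put F_j = {y ∈ Ω_{λκ} : L_jy ∉ E_j^κ}. Then ⋃F_j = Ω_{λκ}∖Ω_κ. For j ≠ l the map (L_j,L_l): Vᵐ → V² is surjective. Hence

$$|F_j\cap F_l|\le C\,|E_j^{\lambda\kappa}\setminus E_j^\kappa|\,|E_l^{\lambda\kappa}\setminus E_l^\kappa|\le C'(\lambda-1)^2,$$

with constants independent of κ and λ.

Apply Proposition 5 to the sets E_j^κ, using (4). Since Σ|F_j| ≤ |⋃F_j| + Σ_{j<l}|F_j∩F_l|, we obtain

$$m(1-\lambda^{-1})|\Omega_{\lambda\kappa}|\le|\Omega_{\lambda\kappa}|-|\Omega_\kappa|+C''(\lambda-1)^2 .$$

Bernoulli's inequality gives 1 − m(1−λ⁻¹) ≤ λ⁻ᵐ. Thus

$$|\Omega_\kappa|\le\lambda^{-m}|\Omega_{\lambda\kappa}|+C''(\lambda-1)^2 .$$

Take λ = λ₀^{1/ℓ} and iterate ℓ times. The total error is O(1/ℓ), and letting ℓ → ∞ gives (14). ∎

## 4. Proof of Theorem 2

For the single map T_∞ the assertions are classical. So we take 0 < t < ∞, except when discussing convergence at infinity.

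**Pointwise versions.** For bounded open G ⊂ ℝⁿ, apply (5) to every slice. By Section 2, the following hold pointwise: monotonicity, the semigroup and translation laws, continuity under increasing unions, and δ_tG ⊂ T_tG.

If G′ ⋐ G, then G′ + 𝔹_ε ⊂ G for some ε > 0. The translation law gives T_tG′ + δ_t𝔹_ε ⊂ T_tG. Since T_tG is the union of the sets T_tG′, it is open, and

$$G'\Subset G\ \Longrightarrow\ T_tG'\Subset T_tG. \tag{15}$$

For compact K put T_tK = ⋂_{ε>0}T_t(K+𝔹_ε). This agrees a.e. with the earlier definition. By (15) it is compact, and the sets T_t(K+𝔹_ε) form a basis of its neighbourhoods. The semigroup law for compact sets follows. If K_i ↓ K, then eventually K_i ⊂ K+𝔹_ε, so ⋂T_tK_i = T_tK.

**(a)** Let G_i′ ⋐ G_i and G′ = G₁′ + G₂′. The integral ∬1_{G₁′}(x)1_{G₂′}(z)1_{G′}(x+z) has its largest possible value, |G₁′||G₂′|. By Theorem 1(b) it keeps this value along the flow.

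Hence the convolution of 1_{T_tG₁′} and 1_{T_tG₂′} vanishes a.e. outside T_tG′. It is positive on the open set T_tG₁′ + T_tG₂′. This open set therefore lies in the closure of T_tG′, and so in T_t(G₁+G₂) by (15). Let G_i′ ↑ G_i. Smoothing follows because T_t𝔹_r = 𝔹_r.

**(b)** For open G ⊂ Z_R, Lemma 4 and δ_hG ⊂ T_hG give

$$d_H(G,T_hG)\le Rh+R\sqrt{e^{kh}-1}.$$

The same bound applies with T_tG ⊂ Z_R in place of G. Each nonempty slice of T_tG satisfies (7) and meets B_ρ, so d_H(T_tG,G\*) ≤ 3ρ. Taking G = K+𝔹_ε and letting ε → 0 proves both estimates.

For boundaries we use an elementary criterion. Suppose G_i and G are bounded open sets such that:

* each compact subset of G lies in G_i for large i;
* G_i lies within o(1) of G;
* the complement of G lies within o(1) of the complement of G_i.

Then ∂G_i → ∂G. Indeed, the first two conditions put ∂G_i near ∂G. The first and third put points of G_i and of its complement uniformly near every point of ∂G.

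For s ↑ t < ∞, the criterion applies to δ_s⁻¹T_sG ↑ δ_t⁻¹T_tG. For s ↑ ∞, it applies to T_sG and G\* by (7).

**(c)** That smoothing implies gradient inequalities is known [BGGK1]. Here is a short proof for our case.

Let f ∈ C_c, and define T_tf pointwise through its open level sets. Let C be the closed ball of radius ε about 0 in Y, and put f^C(x) = max_{z∈C}f(x−z). Then {f^C > α} = {f > α} + C.

For η > 0 the set C+𝔹_η is open, convex and O(k)-invariant, so T_t fixes it. Apply (a) to this set and to G′ ⋐ G, with η small, and let G′ ↑ G. This gives T_tG + C ⊂ T_t(G+C). Hence

$$0\le (T_tf)^C-T_tf\le T_t(f^C)-T_tf. \tag{16}$$

If f^C ≤ f + ω for a constant ω, comparison of level sets gives T_t(f^C) ≤ T_tf + ω. With Y = ℝⁿ, this and (16) prove the claim about the modulus of continuity.

In particular, if f is Lipschitz, so is T_tf. For Lipschitz f, the quotient (f^C−f)/ε tends boundedly and a.e. to |∇_Yf| as ε → 0. Combining (16) with (6) for Ψ(·/ε) yields

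$$\int\Psi(|\nabla_YT_tf|)\le\int\Psi(|\nabla_Yf|). \tag{17}$$

For f ∈ W^{1,p}, take mollifiers φ_i and put f_i = (f∗φ_i − 1/i)₊. These functions are Lipschitz with compact support, and they converge to f in Lᵖ. Jensen's inequality gives ∫Ψ(|∇_Yf_i|) ≤ ∫Ψ(|∇_Yf|) for all Ψ and Y.

By (6), T_tf_i → T_tf in Lᵖ. By (17) the gradients are bounded in Lᵖ. When p = 1 they are also uniformly integrable, as one sees by choosing a superlinear Ψ with ∫Ψ(|∇f|) < ∞. So T_tf ∈ W^{1,p}, and weak lower semicontinuity gives (17). The same approximation proves the BV statement.

For the last item, Ψ(|a−b|) is a positive mixture, over c ≥ 0, of (a−b−c)₊ + (b−a−c)₊. For a,b ≥ 0,

$$(a-b-c)_+=\int_0^\infty1_{\{a>\beta+c\}}\big(1-1_{\{b>\beta\}}\big)\,d\beta .$$

Decompose w into its level sets F = F\* as well. The functional becomes a positive mixture of terms

$$|E_1||F|-\iint1_{T_tE_1}(x)\,1_{T_tE_2}(z)\,1_F\big(\pm(x-z)\big)\,dx\,dz .$$

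These are nonincreasing by Theorem 1(b).

**(d)** Let G′ ⋐ G, and let b be Brownian motion with generator Δ. Put

$$I_\ell(G',f,g)=\int g(x)\,\mathbb E_x\big[f(b_\tau);\ b_{i\tau/2^\ell}\in G'\text{ for }0\le i\le2^\ell\big]dx .$$

This is a functional of the form (1), and T_t fixes its Gaussian factors. Hence

$$\int gP_\tau^{G'}f\le I_\ell(G',f,g)\le I_\ell(T_tG',T_tf,T_tg).$$

By (15), a continuous path that lies in T_tG′ at all these dyadic times stays in T_tG. So the limit of the right side as ℓ → ∞ is at most ∫T_tg · P_τ^{T_tG}T_tf. Let G′ ↑ G.

Integrating against e^{−cτ}dτ gives ∫v₀g ≤ ∫v_tT_tg. The choice g = 1_{\{v₀>α\}} gives ∫(v₀−α)₊ ≤ ∫(v_t−α)₊ for all α ≥ 0. Hence ∫Ψ(v₀) ≤ ∫Ψ(v_t).

**(e)** By (15) and (c), T_t sends nonnegative Lipschitz functions compactly supported in G to such functions in T_tG. If f > 1 on K, then T_tf > 1 on T_tK. So (17) and the variational definitions give the claims for principal frequency, torsional rigidity and cap(K,G).

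For n = 2, the transfinite diameter d(K) satisfies

$$\log d(K)=\lim_{R\to\infty}\Big(\log R-\frac{2\pi}{\operatorname{cap}(K,\mathbb B_R)}\Big),$$

and T_t fixes 𝔹_R.

Finally, let r(G,a) be the inner radius. As x,z → a, the Green function of G equals (2π)⁻¹log(r(G,a)/|x−z|) + o(1). Apply (d) with c = 0 and f = g = 1_{a+𝔹_ε}. Since T_tf = 1_{δ_ta+𝔹_ε}, the singular terms on the two sides cancel. Letting ε → 0 gives r(G,a) ≤ r(T_tG,δ_ta). ∎

## 5. Proof of Theorem 1(c) and (d)

**(c)** By slicing and the coarea formula, it suffices to prove

$$|T_sE\,\triangle\,T_tE|\le16R(e^{-s}-e^{-t})\operatorname{Per}(E) \tag{18}$$

for E ⊂ B_R ⊂ ℝᵏ and s < t. By continuity we may assume t < ∞. Let E\* = B_r with r > 0. Splitting [s,t] if necessary, we may assume that one of the following two cases holds.

*Early times: r ≤ 6Re⁻ᵗ.* For σ ∈ [s,t], the set F = T_σE lies in B_{R′} with R′ = 8Re^{−σ}, by (7). Also Per(F) ≤ Per(E), by Theorem 2(c).

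For smooth g supported in B_{R′}, differentiation along dilations gives ‖g − g(eʰ·)‖₁ ≤ R′h‖∇g‖₁. By mollification the corresponding bound holds for 1_F. Since e⁻ʰF ⊂ T_hF a.e. and |T_hF| = |F|,

$$|F\triangle T_hF|=2|F\setminus T_hF|\le2|F\setminus e^{-h}F|\le16Re^{-\sigma}h\operatorname{Per}(E).$$

Summing over partitions of [s,t] with mesh tending to zero gives (18).

*Late times: r ≥ 6ρ, where ρ = Re⁻ˢ.* Let η = 1_{B_{r/2}}/|B_{r/2}|, and let μ be μ_s or μ_t. Then μ vanishes outside B_ρ and has mass |B_r|. We claim that Bal μ = Bal(μ∗η).

Let Γ be the fundamental solution of −Δ. By the mean value property, Γ − Γ∗η is nonnegative and vanishes outside B_{r/2}. So v = μ∗(Γ−Γ∗η) belongs to 𝒲, vanishes outside B_{r/2+ρ}, and satisfies μ + Δv = μ∗η.

On B_{r/2−ρ} we have μ∗η = 2ᵏ. By Lemma 3(1) and the formula for balls, Bal(μ∗η) = 1 on B_{r−2ρ}. This ball contains B_{r/2+ρ} because r ≥ 6ρ. Lemma 3(3) proves the claim.

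Now μ_t∗η(y) = ∫_E η(y−e⁻ᵗz) dz, and |Dη|(ℝᵏ) = 2k/r. By Lemma 3(2),

$$|T_sE\triangle T_tE|\le\|\mu_s*\eta-\mu_t*\eta\|_1\le\frac{2k|E|}{r}R(e^{-s}-e^{-t}).$$

Since k|E|/r = Per(B_r) ≤ Per(E), this gives (18).

**(d)** For the moment inequality it suffices to treat a bounded set E ⊂ ℝᵏ. Write M(E) = M(1_E). Let λ = e^{kh} and u = u_{λ1_E}. Integrating (3) against |y|² gives

$$M(E^\lambda)=\lambda M(E)+2k\int u .$$

Let Tor(G) be the integral of the solution of −Δv = 1 in H₀¹(G). We have u ∈ H₀¹(E^λ) and −Δu ≤ λ−1. The maximum principle and Saint-Venant's inequality give

$$\int u\le(\lambda-1)\operatorname{Tor}(E^\lambda)\le(\lambda-1)\lambda^{1+2/k}\operatorname{Tor}(E^*).$$

Direct computation gives Tor(B_r) = M(B_r)/k². Since M(T_hE) = λ^{−1−2/k}M(E^λ), we get

$$M(T_hE)\le e^{-2h}M(E)+\tfrac2k(e^{kh}-1)M(E^*).$$

Iterate with h = t/ℓ and let ℓ → ∞. The result is M(T_tE) ≤ e⁻²ᵗM(E) + (1−e⁻²ᵗ)M(E\*), as required.

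For strictness, suppose the energy is the same at two different times. By (a) and (b) we may take these to be 0 and t < ∞, and we may assume f ≠ 0.

Write w = ∫1_{𝔹_σ} dν(σ) a.e., where ν gives positive mass to every open interval of (0,∞). By (b), the energy with kernel 1_{𝔹_σ} is nondecreasing for each σ. It must therefore agree at times 0 and t for ν-a.e. σ, and by continuity for all σ. Consequently

$$\iint|x-z|^2\,T_tf(x)\,T_tf(z)\,dx\,dz=\iint|x-z|^2f(x)f(z)\,dx\,dz. \tag{19}$$

Translate f in the y variable so that ∫yf = 0. Integrating (3) against y shows that ∫yT_tf = e⁻ᵗ∫yf = 0. The flow also preserves the marginal of f in x′. So (19) says that M(T_tf) = M(f).

The moment inequality now forces M(f) = M(f\*). Centred balls are the unique minimizers of ∫_E|y|² at given measure. Applying this to the slices of the level sets gives f = f\* a.e. ∎
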